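\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{axiom}[thm]{Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\val}{val}

\title{Continuation of unobstructedness by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yuan proved that in a connected family of graded Lagrangian submanifolds, either every member is properly unobstructed or none is. We give a short proof that needs no non-archimedean geometry, no homotopy theory of $A_\infty$ algebras and no reverse isoperimetric inequality. We show that proper unobstructedness amounts to the existence of one solution of the Maurer-Cartan equation over a completed group ring of $H_1(L)$. This criterion follows from the divisor axiom and Banach's fixed point theorem.
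\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Throughout, $(X,\omega)$ is a symplectic manifold, either closed or convex at infinity. Consider closed spin Lagrangian submanifolds $L_s\subset X$ that depend smoothly on a point $s$ of a connected manifold $\mathcal S$. Assume that they have vanishing Maslov classes or are graded (see Convention \ref{conv}). Our purpose is to give a simple proof of the following theorem of Yuan \cite[Theorem 1.1]{Yuan}.

\begin{thm}\label{main}
If one member of the family $\{L_s\}$ is properly unobstructed, then so is every member.
\end{thm}

From symplectic geometry we use three standard properties of the $A_\infty$ algebra of a Lagrangian: the divisor axiom, uniqueness up to pseudo-isotopy, and naturality under diffeomorphisms. They are stated in Axiom \ref{axiom}, and all three are also inputs in \cite{Yuan}. Everything else is proved here, including the fact that proper unobstructedness does not depend on choices.

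\subsection{Application}
Let $\Lambda=\mathbb C((T^{\R}))$ be the Novikov field. Write $\Lambda_+$ for its elements of positive valuation and $U_\Lambda$ for those of valuation zero. As in \cite{Yuan}, the theorem produces bounding cochains. Our proof gives them directly as differential forms.

\begin{prop}\label{app}
Suppose that the Maslov classes vanish and that one member of the family is properly unobstructed. Then for every $s$ and every local system $y:H_1(L_s)\to U_\Lambda$, the $A_\infty$ algebra of $L_s$ twisted by $y$ has a bounding cochain in $\Omega^1(L_s)\hat\otimes\Lambda_+$.
\end{prop}

\subsection{Unobstructedness within the Maurer-Cartan picture}
Holomorphic disks bounded by a Lagrangian $L$ define operators $\m_{k,\beta}$ on $\Omega^*(L)$, where $k\geqslant0$ and $\beta\in H_2(X,L)$. A metric on $L$ then gives a minimal model on $H^*(L)$, whose curvature terms we denote by $q_\beta$. (In \cite{Yuan} these objects are written $\check\m_{k,\beta}$ and $\m_{0,\beta}$.) With $E$ the symplectic area and $\mu$ the Maslov index, the \emph{obstruction series} is
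\begin{equation}\label{Q}
Q=\sum_{\mu(\beta)=0}T^{E(\beta)}Y^{\partial\beta}\,q_\beta .
\end{equation}
Its coefficients lie in $H^2(L)$, and $T,Y$ are formal symbols. Following \cite{Yuan}, we say that $L$ is \emph{properly unobstructed} if $Q=0$. Our main observation is that this is an ordinary solvability condition, provided that the solution may depend on $Y$.

\begin{thm}\label{criterion}
We have $Q=0$ if and only if the equation
\[
\sum_{\mu(\beta)=0}\ \sum_{k\geqslant0}T^{E(\beta)}Y^{\partial\beta}\,\m_{k,\beta}(b,\dots,b)=0
\]
has a solution $b$ that is a series in $T$ and $Y$ of positive valuation with coefficients in $\Omega^1(L)$.
\end{thm}

The idea is as follows. The minimal model singles out one candidate solution $u$, which is coexact, and $Q$ measures the failure of $u$ to solve the equation. By the divisor axiom, we may add a closed one-form to any solution if we also change the variable $Y$. This freedom is enough to make the solution coexact, and a coexact solution must equal $u$.

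Solutions extend across a pseudo-isotopy, so the criterion implies that the condition $Q=0$ is independent of choices (Theorem \ref{invariance}). Fukaya's trick then shows that it is locally constant in $s$, because moving $L$ slightly only renames the monomials of $Q$.

\subsection{Related work}
The notion of proper unobstructedness, Theorem \ref{main}, and the plan of combining independence of choices with Fukaya's trick are due to Yuan \cite{Yuan}, whose proof is the only one we know of. It transfers a pseudo-isotopy to minimal models along a path of metrics and integrates it to an $A_\infty$ homomorphism. This homomorphism is inverted by a Whitehead theorem that preserves the divisor axiom \cite{YuanFamily}. A wall-crossing formula and a cancellation argument for homotopies then give an isomorphism of affinoid algebras, whose dimensions are compared. Finally, the passage from one Lagrangian to the whole family uses a uniform version of the reverse isoperimetric inequality of \cite{GS}. We use none of these steps. They do yield more than Theorem \ref{main}, namely convergence on affinoid domains and a comparison of nonzero obstruction ideals, and we do not reprove those results.

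Several of our ingredients are known. Lemma \ref{kuranishi} is the classical argument of Kuranishi \cite{Kur}; compare the obstruction theory of \cite[\S3.6]{FOOO}. The exponential form of the divisor axiom is in \cite[\S13]{Fuk}, and the exchange of degree-one classes for local systems goes back to Cho \cite{Cho}. Substitutions $Y^\alpha\mapsto Y^\alpha\exp\langle\alpha,a\rangle$ occur as wall-crossing maps in \cite{Tu,YuanFamily,Yuan}. Carrying bounding cochains along a pseudo-isotopy is also standard; see \cite{Fuk,ST,AFOOO}. Shelukhin, Tonkonog and Vianna \cite{STV} used Fukaya's trick to follow a lowest-area invariant along a Lagrangian isotopy, and they suggested this as a route to the unobstructedness of Calabi-Yau fibers. What we add is the use of the substitution to fix a gauge (Lemma \ref{gauge}), together with the resulting proof.

\section{$A_\infty$ algebras with labels}

This section recalls definitions and states the geometric input. Signs follow \cite{Yuan}.

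\subsection{Labels and gappedness}
Fix a closed spin Lagrangian $L$, with its homomorphisms $E:H_2(X,L)\to\R$, $\mu:H_2(X,L)\to2\mathbb Z$ and $\partial:H_2(X,L)\to H_1(L)$.

\begin{defn}
An \emph{$A_\infty$ algebra} on a real cochain complex $(C,d)$ consists of linear maps $\m_{k,\beta}:C^{\otimes k}\to C$ of degree $2-k-\mu(\beta)$, with $\m_{0,0}=0$ and $\m_{1,0}=d$, subject to two conditions. Call $\beta\neq0$ a \emph{label} if some $\m_{k,\beta}$ is nonzero.
\begin{enumerate}
\item Labels have positive energy $E(\beta)$, and only finitely many have energy below any given bound.
\item For all $k,\beta$ and homogeneous $x_1,\dots,x_k$,
\[
\sum(-1)^{\sum_{l\leqslant j}(\deg x_l-1)}\,
\m_{k_1,\beta_1}\big(x_1,\dots,x_j,\m_{k_2,\beta_2}(x_{j+1},\dots,x_{j+k_2}),\dots,x_k\big)=0,
\]
where the sum runs over $k_1+k_2=k+1$, $\beta_1+\beta_2=\beta$ and $0\leqslant j<k_1$.
\end{enumerate}
The algebra is \emph{semipositive} if $\mu(\beta)\geqslant0$ for every label $\beta$.
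\end{defn}

\subsection{Curvature of the minimal model}
A \emph{contraction} of $C$ to a graded vector space $H$ consists of linear maps $i:H\to C$ and $\pi:C\to H$ of degree $0$ and $G:C\to C$ of degree $-1$ such that
\begin{equation}\label{contraction}
di=0,\qquad \pi d=0,\qquad i\pi-\id=dG+Gd .
\end{equation}
A metric $g$ on $L$ gives the \emph{harmonic contraction} of $\Omega^*(L)$ to $H^*(L)$. Here $i$ picks harmonic representatives, $\pi$ is the harmonic projection, and $G=-d^*\Delta^{-1}$ with $\Delta^{-1}$ the Green operator.

Given an $A_\infty$ algebra and a contraction, set $u_0=0$ and define
\begin{equation}\label{recursion}
n_\beta=\sum_{\substack{\beta_0+\beta_1+\dots+\beta_k=\beta\\ (k,\beta_0)\neq(1,0)}}
\m_{k,\beta_0}(u_{\beta_1},\dots,u_{\beta_k}),\qquad
u_\beta=Gn_\beta,\qquad q_\beta=\pi n_\beta .
\end{equation}
These vanish by definition unless $\beta$ is a sum of labels. On sums of labels, \eqref{recursion} is a recursion on $E(\beta)$, since $E(\beta_1),\dots,E(\beta_k)<E(\beta)$ in every nonzero term. It is the part without inputs of the recursion that defines the minimal model \cite[\S5.4]{FOOO}, \cite[\S2.5]{Yuan}. Thus the $q_\beta$ are the curvature terms in \eqref{Q}. We need no other part of the minimal model.

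\subsection{The algebra of a Lagrangian}
A \emph{choice} for $L$ is a pair $(J,\Xi)$, where $J$ is a tame almost complex structure and $\Xi$ is a system of virtual perturbation data for the moduli spaces of stable $J$-holomorphic disks, compatible with forgetting boundary marked points. The following facts come from \cite{Fuk}; see also \cite[Theorem 21.35]{FOOOKur} and \cite{YuanFamily}. As in \cite{Yuan}, we take them as the foundation of the theory.

\begin{axiom}\label{axiom}\leavevmode
\begin{enumerate}
\item[(A1)] \emph{Divisor axiom \cite[Corollary 12.1, Lemma 13.1]{Fuk}.} Choices exist, and each gives an $A_\infty$ algebra $\m$ on $\Omega^*(L)$. For every closed one-form $a$ and all $k,\beta$,
\[
\sum_{j=0}^k\m_{k+1,\beta}(x_1,\dots,x_j,a,x_{j+1},\dots,x_k)
=\langle\partial\beta,a\rangle\,\m_{k,\beta}(x_1,\dots,x_k).
\]

\item[(A2)] \emph{Pseudo-isotopy \cite[\S\S8, 11, 14]{Fuk}.} If $\m^0$ and $\m^1$ come from two choices for $L$, there is an $A_\infty$ algebra $\M$ on $\Omega^*([0,1]\times L)$ such that
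\[
r_j\,\M_{k,\beta}(x_1,\dots,x_k)=\m^j_{k,\beta}(r_jx_1,\dots,r_jx_k),\qquad j=0,1,
\]
where $r_j$ is restriction to $\{j\}\times L$.

\item[(A3)] \emph{Fukaya's trick \cite[Lemma 13.4]{Fuk}.} Let $\m$ come from a choice $(J,\Xi)$ for $L$, and fix a compact neighborhood of $L$. Let $f$ be a diffeomorphism of $X$ supported there, with $L'=f(L)$ Lagrangian. If $f$ is close enough to the identity, then $(f_*J,f_*\Xi)$ is a choice for $L'$, and its algebra $\m'$ satisfies
\[
f^*\m'_{k,f_*\beta}(x_1,\dots,x_k)=\m_{k,\beta}(f^*x_1,\dots,f^*x_k).
\]
\end{enumerate}
\end{axiom}

In (A3), closeness ensures that $f_*J$ is tame, and composition with $f$ identifies the moduli spaces on the two sides. The neighborhood of the identity is allowed to depend on all the data.

\begin{convention}\label{conv}
The Maslov hypothesis enters only through the requirement that the algebras in Axiom \ref{axiom} be semipositive. This is automatic if the Maslov class vanishes, in particular if $L$ is graded in $X$. Yuan also allows $L$ to be graded only in the complement of an anticanonical divisor (cf.\ \cite[Lemma 3.1]{Aur}). In that case semipositivity restricts the permitted choices, and it is a standing convention of \cite[\S2.4]{Yuan}. We adopt the same convention, so our proof covers this case too.
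\end{convention}

\section{Proper unobstructedness and the Maurer-Cartan equation}

\subsection{The obstruction series}
Let $\m$ be a semipositive $A_\infty$ algebra on $C$, with a contraction $(i,\pi,G)$. A sum of nonnegative Maslov indices is zero only if each summand is zero. Hence the operators with $\mu(\beta)=0$ form an $A_\infty$ algebra by themselves, and no other operators enter $Q$. \emph{From now on we replace all other operators by zero.} The identities in Axiom \ref{axiom} hold label by label, so they remain true.

For a real vector space $V$, let $\widehat V$ be the space of formal sums
\[
x=\sum_{(\lambda,\alpha)\in\R\times H_1(L)}T^\lambda Y^\alpha x_{\lambda,\alpha},\qquad x_{\lambda,\alpha}\in V,
\]
with only finitely many nonzero terms below any given bound on $\lambda$. Let $\val x$ be the least $\lambda$ that occurs, with $\val0=\infty$. The space $\widehat V$ is complete for the metric $e^{-\val(x-x')}$, and it is a module over the commutative ring $\widehat\R$. We extend real multilinear maps to series by multiplying monomials.

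For $b\in\widehat{C^1}$ with $\val b>0$, put
\[
\F(b)=\sum_{k,\beta}T^{E(\beta)}Y^{\partial\beta}\,\m_{k,\beta}(b,\dots,b)=db+N(b),
\]
where $N$ collects the terms with $(k,\beta)\neq(1,0)$. We call $b$ a \emph{solution} if $\F(b)=0$. Let $N'_b(x)$ be the derivative of $N$ at $b$, that is, the sum over all ways of replacing one input $b$ by $x$. The $A_\infty$ relations with all inputs equal to $b$ carry no signs, and they add up to the Bianchi identity
\begin{equation}\label{bianchi}
d\F(b)+N'_b\big(\F(b)\big)=0 .
\end{equation}
Let $\delta>0$ be a lower bound for $\val b$, $\val b'$ and the energies of all labels. Each term of $N$ has $E(\beta)\geqslant\delta$ or $k\geqslant2$. Therefore
\begin{equation}\label{gain}
\val\big(N(b)-N(b')\big)\geqslant\val(b-b')+\delta,\qquad
\val N'_b(x)\geqslant\val x+\delta .
\end{equation}
For $u=\sum_\beta T^{E(\beta)}Y^{\partial\beta}u_\beta$, the recursion \eqref{recursion} says that
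\begin{equation}\label{fixed}
u=GN(u),\qquad Q=\pi N(u).
\end{equation}
By the first inequality in \eqref{gain}, $u$ is the \emph{only} fixed point of $GN$ of positive valuation.

\subsection{Kuranishi's argument}
The first half of Theorem \ref{criterion} holds for any complex $C$ and does not need the divisor axiom.

\begin{lem}\label{kuranishi}
If $Q=0$, then $u$ is a solution.
\end{lem}

\begin{proof}
By \eqref{fixed} and \eqref{contraction},
\[
\F(u)=(dG+\id)N(u)=(i\pi-Gd)N(u)=iQ-G\,d\F(u),
\]
where we used $dN(u)=d\F(u)$. If $Q=0$, then \eqref{bianchi} gives $\F(u)=GN'_u(\F(u))$. By \eqref{gain} we get $\val\F(u)\geqslant\val\F(u)+\delta$, so $\F(u)=0$.
\end{proof}

\subsection{Gauge fixing}
For the second half, let $C=\Omega^*(L)$ and assume that $\m$ satisfies the divisor axiom.

\begin{lem}\label{gauge}
If a solution exists, then $Q=0$.
\end{lem}

\begin{proof}
Let $a\in\widehat{\Omega^1(L)}$ be closed, with $\val a>0$. Its periods $\langle\alpha,a\rangle\in\widehat\R$ have positive valuation, so on each $\widehat V$ we can define the substitution
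\[
\phi_a\Big(\sum T^\lambda Y^\alpha x_{\lambda,\alpha}\Big)
=\sum T^\lambda Y^\alpha e^{\langle\alpha,a\rangle}x_{\lambda,\alpha}.
\]
It does not lower valuations. It is multiplicative on monomials, so it commutes with the extension of every real multilinear map. Also, since $\val(e^{\langle\alpha,a\rangle}-e^{\langle\alpha,a'\rangle})\geqslant\val(a-a')$, we have
\begin{equation}\label{lipschitz}
\val(\phi_ax-\phi_{a'}x)\geqslant\val(a-a')+\val x .
\end{equation}

\emph{Step 1: if $b$ is a solution, then so is $a+\phi_ab$.}
For $\val x>0$, write $\F_\beta(x)=\sum_k\m_{k,\beta}(x,\dots,x)$. Each coefficient of $\F_\beta(x+\tau a)$ is a polynomial in the real variable $\tau$, and the divisor axiom gives
\[
\tfrac{d}{d\tau}\F_\beta(x+\tau a)=\langle\partial\beta,a\rangle\,\F_\beta(x+\tau a).
\]
Hence $\F_\beta(x+a)=e^{\langle\partial\beta,a\rangle}\F_\beta(x)$. Taking $x=\phi_ab$ and summing over $\beta$, we obtain
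\[
\F(a+\phi_ab)=\sum_\beta T^{E(\beta)}Y^{\partial\beta}e^{\langle\partial\beta,a\rangle}\F_\beta(\phi_ab)
=\phi_a\F(b)=0 .
\]

\emph{Step 2: for a suitable $a$, this solution is $u$.}
Fix a solution $b$ and a real number $0<\varepsilon\leqslant\val b$. Applying $d$ to the last identity in \eqref{contraction} gives $dGd=-d$, so $\id+Gd$ takes values in closed forms. Thus
\[
a\longmapsto-(\id+Gd)\,\phi_ab
\]
is a self-map of the complete space of closed $a\in\widehat{\Omega^1(L)}$ with $\val a\geqslant\varepsilon$. By \eqref{lipschitz} it shrinks distances by a factor $e^{-\varepsilon}$, so it has a fixed point $a$. For this $a$, the solution $c=a+\phi_ab$ satisfies
\[
c=-Gd\,\phi_ab=-G\,dc=GN(c).
\]
The second equality uses $da=0$, and the third uses $dc+N(c)=0$. By uniqueness, $c=u$. Therefore $Q=\pi N(c)=-\pi\,dc=0$.
\end{proof}

Lemmas \ref{kuranishi} and \ref{gauge} together prove Theorem \ref{criterion}.

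\subsection{Independence of choices}

\begin{thm}\label{invariance}
Let $Q^0$ and $Q^1$ be the obstruction series of $L$ for two choices and two metrics. Then $Q^0=0$ if and only if $Q^1=0$.
\end{thm}

\begin{proof}
By symmetry it suffices to assume $Q^0=0$ and prove $Q^1=0$. Let $\m^0,\m^1$ be the two algebras, and let $\M$ be as in (A2). We mark objects attached to $\m^j$ with a superscript $j$ and objects attached to $\M$ with a tilde. Let $(i,\pi,G)$ be the contraction used for $Q^0$.

Let $p:[0,1]\times L\to L$ be the projection, and let $K$ be the homotopy operator of the Poincar\'e lemma,
\[
K\big(\eta_0(t)+dt\wedge\eta_1(t)\big)=\int_0^t\eta_1(\tau)\,d\tau .
\]
It satisfies $dK+Kd=\id-p^*r_0$ and $r_0K=0$. Consequently
\[
\tilde i=p^*i,\qquad \tilde\pi=\pi r_0,\qquad \tilde G=p^*Gr_0-K
\]
is a contraction of $\Omega^*([0,1]\times L)$ to $H^*(L)$, and $r_0\tilde G=Gr_0$.

Restricting the equation $\tilde u=\tilde G\tilde N(\tilde u)$ to $t=0$ gives $r_0\tilde u=GN^0(r_0\tilde u)$. Hence $r_0\tilde u=u^0$ by uniqueness, and
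\[
\tilde Q=\pi r_0\tilde N(\tilde u)=\pi N^0(u^0)=Q^0=0 .
\]
By Lemma \ref{kuranishi}, $\tilde u$ is a solution for $\M$. Its restriction $r_1\tilde u$ is then a solution for $\m^1$, and Lemma \ref{gauge} gives $Q^1=0$.
\end{proof}

Proper unobstructedness is therefore a property of $L$, and we may test it with any choice and any metric.

\subsection{Continuation along the family}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\mathcal S$ is connected, it suffices to show that proper unobstructedness is locally constant in $s$. Fix any $s_1\in\mathcal S$, together with a choice and a metric $g$ for $L=L_{s_1}$. By isotopy extension, for $s$ in a small ball around $s_1$ there are diffeomorphisms $f_s$ of $X$, depending smoothly on $s$ and supported in a fixed compact neighborhood of $L$, with $f_{s_1}=\id$ and $f_s(L)=L_s$. Shrink the ball so that (A3) applies to every $f_s$.

Fix $s$ in this ball and write $f=f_s$. Give $L_s$ the choice from (A3) and the metric $f_*g$, and mark the resulting objects with a prime. Then $f^*$ intertwines the two algebras and the two harmonic contractions, and $f_*$ preserves Maslov indices. Induction on $E(\beta)$ in \eqref{recursion} gives
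\[
f^*u'_{f_*\beta}=u_\beta,\qquad f^*q'_{f_*\beta}=q_\beta .
\]

It remains to compare energies. As $f$ is isotopic to the identity, $f^*\omega-\omega=d\theta$ for a one-form $\theta$. Both $f^*\omega$ and $\omega$ vanish on $L$, so $\xi=\theta|_L$ is closed. By Stokes' theorem,
\[
E(f_*\beta)=E(\beta)+\langle\partial\beta,\xi\rangle .
\]
Thus two classes $\beta$ contribute to the same monomial of $Q$ exactly when their images $f_*\beta$ contribute to the same monomial of $Q'$. More precisely, $f^*$ carries the coefficient of $T^{\lambda+\langle\alpha,\xi\rangle}Y^{f_*\alpha}$ in $Q'$ to the coefficient of $T^\lambda Y^\alpha$ in $Q$. Hence $Q'=0$ if and only if $Q=0$. By Theorem \ref{invariance}, $L_s$ is properly unobstructed if and only if $L_{s_1}$ is.
\end{proof}

The last equivalence holds near every $s_1$, whether or not $L_{s_1}$ is properly unobstructed. This is why no uniform bound on the size of the ball is needed.

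\section{Application}

\begin{proof}[Proof of Proposition \ref{app}]
By Theorem \ref{main} and Lemma \ref{kuranishi}, the series $u$ of $L_s$ satisfies $\F(u)=0$. No operators were discarded, because $\mu=0$. The substitution $Y^\alpha\mapsto y(\alpha)$ is multiplicative and does not lower valuations. It therefore sends $u$ to an element $b\in\Omega^1(L_s)\hat\otimes\Lambda_+$ with
\[
\sum_{k,\beta}T^{E(\beta)}\,y(\partial\beta)\,\m_{k,\beta}(b,\dots,b)=0 .
\]
This is the Maurer-Cartan equation of the algebra twisted by $y$.
\end{proof}

\end{document}
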